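\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Iso}{Iso}

\title{An elementary isomorphism test for solvable groups with abelian Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
	Skresanov proved that the coset of isomorphisms between two solvable groups with abelian Sylow subgroups
	can be computed from their Cayley tables in polynomial time. We give a short proof of this theorem.
	It rests on a form of Gaussian elimination: up to automorphisms generated by a short explicit list,
	every isomorphism matches two fixed families of logarithmically many submodules.
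	Apart from textbook group theory, the proof uses only the basic permutation group algorithms of Schreier and Sims.
\end{abstract}

\section{Introduction}

In the \emph{group isomorphism problem} we receive the Cayley tables of two groups of order \( n \)
and have to decide whether the groups are isomorphic. Trying all images of a small generating set
takes time \( n^{\log n + O(1)} \), see~\cite{miller}, and for a long time polynomial bounds were available only for special classes of groups.

One line of work concerns coprime extensions of abelian groups. It was started by Le~Gall~\cite{legall} and by Qiao, Sarma and Tang~\cite{qst},
and it led to the polynomial-time test of Babai and Qiao~\cite{bq} for groups with abelian Sylow towers.
Skresanov~\cite{skr} extended that test to all solvable \emph{A-groups}, where an A-group is a finite group whose Sylow subgroups are abelian.
The purpose of this paper is to give a simpler proof of his theorem.

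\begin{theorem}[{\cite[Theorem~1.2]{skr}}]\label{main}
	There is a deterministic polynomial-time algorithm which takes the Cayley tables of solvable A-groups \( G \) and \( G_0 \),
	decides whether \( G \simeq G_0 \), and in that case outputs the coset of all isomorphisms from \( G \) to \( G_0 \).
\end{theorem}

Qiao and Zhang~\cite{qz} have since given a polynomial-time test for arbitrary finite groups.
Their paper goes through tensor isomorphism, matrix group algorithms and cohomology, and takes more than 250 pages.
It also reports a formalized simplification and a claimed parallel algorithm for the general problem~\cite[Subsection~1.6]{qz}, which we have not examined.
We use none of these results. The simplest earlier proof of Theorem~\ref{main} known to us is the original one, so we recall how it goes.

In~\cite{skr} the problem is first reduced to computing \( \Aut(G) \), by means of an algorithm for direct decompositions
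and a description of automorphisms of direct products. Broshi's results on system normalizers then give a splitting \( G = A \rtimes H \)
with \( A \) an abelian \( p \)-group. Following~\cite{bq}, the passage from \( \Aut(H) \) to \( \Aut(G) \) is divided into two problems.
The first is to find the automorphisms of \( H \) that extend to \( G \). It is reduced to elementary abelian \( A \)
through the structure of the ring \( \End(A) \) and the Schur--Zassenhaus theorem, and from there to string isomorphism.
The second is to find the extensions. It is solved by calling algorithms for module isomorphism over finite rings and for unit groups of finite rings.

We keep the recursion along a splitting \( G = A \rtimes H \), which we obtain from the Frattini argument,
and the observation from~\cite{skr} that \( p \)-elements of \( H \) centralize \( A \).
The recursive step is modelled on the fact that elementary transformations turn an invertible matrix into a monomial one.
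We fix decompositions of \( A \) and of its counterpart \( A_0 \leq G_0 \) into indecomposable modules.
An isomorphism is \emph{monomial} if it matches the complements and the summands, and an automorphism of the module \( A_0 \) is \emph{elementary}
if it is the identity on all summands but one. We show that every isomorphism from \( G \) to \( G_0 \) is a product
\[ \text{monomial isomorphism} \,\cdot\, \text{elementary automorphisms} \,\cdot\, \text{inner automorphism}. \]
Each summand is generated by one element, so the elementary automorphisms can simply be listed.
There are at most \( \log_2 n \) summands, so the monomial isomorphisms can be built one summand at a time, by dynamic programming over sets of summands.
Thus no algorithms for rings are needed, and neither is the structure of \( \End(A) \), the reduction to elementary abelian groups,
or the reduction from isomorphisms to automorphisms.

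Our contribution is this factorization and its algorithmic use; the ingredients are known.
Dynamic programming with cosets indexed by subsets is due to Luks~\cite{luks}, and it is applied to strings in~\cite{bq, skr}.
The module facts in Lemma~\ref{latom} are classical, see~\cite{taunt, harris, thevenaz}. That the indecomposable summands have one generator
was used for isomorphism and epimorphism testing in~\cite{gl, gst}, and irreducible modules are handled by exhaustive search in~\cite[Lemma~3.3]{skr}.
Proposition~\ref{pelem} adapts the exchange argument of the Krull--Remak--Schmidt theorem, and splittings of solvable A-groups go back to Taunt~\cite{taunt}.
We prove everything that we need from these sources.

Section~\ref{secPre} fixes the conventions. Sections~\ref{secElem} and~\ref{secMon} treat elementary automorphisms and monomial isomorphisms.
Theorem~\ref{main} is deduced in Section~\ref{secMain}, and Section~\ref{secFinal} comments on the scope of the argument.

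\section{Preliminaries}\label{secPre}

All groups are finite, and maps act on the right. We write \( O_p(G) \) for the largest normal \( p \)-subgroup of \( G \).
The Fitting subgroup of \( G \) is the direct product of all \( O_p(G) \), and it contains every nilpotent normal subgroup.
We use two textbook facts about a \( p' \)-group \( L \) acting on an abelian \( p \)-group \( B \).
By Maschke's theorem, if \( B \) is elementary abelian, then each \( L \)-invariant subgroup has an \( L \)-invariant complement~\cite[Theorem~3.3.1]{gorenstein}.
By Fitting's theorem, \( B = [B, L] \times C_B(L) \), see~\cite[Theorem~5.2.3]{gorenstein}.

Input groups, their actions and maps between them are stored as complete tables. Generated subgroups, commutator subgroups, normalizers and quotients
are then computable in polynomial time. So is a Sylow \( p \)-subgroup, by enlarging a \( p \)-subgroup one generator at a time,
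and so is \( O_p(G) \), the intersection of its conjugates.

Let \( \Iso(X, Y) \) be the set of isomorphisms from a group \( X \) to a group \( Y \).
A \emph{coset} is a subset of \( \Iso(X, Y) \) which is empty or has the form \( \phi P \) with \( P \leq \Aut(Y) \).
A set \( T \subseteq \Iso(X, Y) \) \emph{generates} the smallest coset containing it; this is \( \phi \langle \phi^{-1} T \rangle \) for any \( \phi \in T \).
To \emph{compute} a coset means to find a generating set. For the coset \( \Iso(X, Y) \neq \varnothing \)
this amounts to finding one isomorphism \( \phi \) and generators of \( \Aut(Y) \), or equivalently of \( \Aut(X) = \phi \Aut(Y) \phi^{-1} \).
We need two standard procedures, see~\cite[Chapter~4]{seress}.

\emph{Sims' reduction} replaces, in polynomial time, a generating set of a permutation group of degree \( n \) by one with at most \( n^2 \) elements.
We tacitly apply it to every coset we compute, so the sizes of generating sets do not accumulate.

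The \emph{orbit algorithm} takes a group \( P = \langle T \rangle \) acting on a set \( \Omega \) and points \( x, y \in \Omega \),
and finds \( \{ \pi \in P \mid x^\pi = y \} \). Breadth-first search gives, for each \( z \) in the orbit of \( x \), an element \( t_z \) taking \( x \) to \( z \).
By Schreier's lemma the elements \( t_z s t_{z^s}^{-1} \), \( s \in T \), generate the stabilizer \( P_x \), and the answer is \( P_x t_y \) or empty.
The number of steps is polynomial in \( |T| \) and \( |\Omega| \), where a step is a group operation, an application of a generator to a point,
or a comparison of two points. The set \( \Omega \) need not be listed in advance.

\section{Elementary automorphisms}\label{secElem}

Fix a group \( H \) and a prime \( p \). By an \emph{\( H \)-module}, or just a \emph{module}, we always mean a finite abelian \( p \)-group, written additively,
with an action of \( H \) in which all \( p \)-elements act trivially. The action thus factors through the \( p' \)-group \( \overline{H} \),
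the quotient of \( H \) by the subgroup generated by its \( p \)-elements. For a module \( V \) put \( V[p] = \{ v \in V \mid pv = 0 \} \).

We call a nonzero module an \emph{atom} if all its proper submodules have smaller exponent.
Equivalently, every element of maximal order generates it as a module. Clearly a nonzero module contains an atom of the same exponent.

Atoms can be handled by exhaustive search. To list the atoms contained in a module \( M \), go through the submodules generated by one element.
To list the module homomorphisms from an atom \( V \) to \( M \), fix a generator \( v \) of \( V \) and test, for each \( w \in M \),
whether the submodule of \( V \oplus M \) generated by \( (v, w) \) is the graph of a map. Both searches take polynomial time.
In particular, we can list all isomorphisms between two atoms.

\begin{lemma}\label{latom}
	Let \( V \) be an atom of exponent \( e \).
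	\begin{enumerate}
		\item The module \( V[p] \) is irreducible. Hence a module homomorphism from \( V \) that does not vanish on \( V[p] \) is injective.
		\item If \( M \) is a module with \( eM = 0 \), then every module homomorphism from a submodule of \( M \) to \( V \) extends to \( M \).
			In particular, if \( V \leq M \), then \( V \) is a direct summand of \( M \).
		\item There are at most \( |H| \) isomorphism types of atoms of exponent \( e \).
	\end{enumerate}
\end{lemma}
\begin{proof}
	The proper submodule \( U = \{ v \in V \mid (e/p)v = 0 \} \) contains all proper submodules of \( V \), including \( pV \).
	Maschke's theorem for \( V/pV \) gives a submodule \( X \) with \( U + X = V \) and \( U \cap X = pV \).
	As \( X \not\leq U \), we have \( X = V \), so \( U = pV \) and \( V/pV \) is irreducible.
	The group \( V \) has no nontrivial cyclic direct summand of order less than \( e \), since its generator would lie in \( U \setminus pV \).
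	So \( V \simeq (\mathbb{Z}/e\mathbb{Z})^d \) as a group, and multiplication by \( e/p \) induces a module isomorphism \( V/pV \to V[p] \).
	Thus \( V[p] \) is irreducible, and so it lies in every nonzero submodule of \( V \). This proves part~1.

	Characters of a subgroup of \( M \) extend to \( M \), and their values are \( e \)-th roots of unity.
	Since \( V \simeq (\mathbb{Z}/e\mathbb{Z})^d \), the homomorphism in part~2 therefore extends to a group homomorphism \( f : M \to V \). The average
	\[ x \mapsto \frac{1}{|\overline{H}|} \sum_{h \in \overline{H}} x^{h f h^{-1}} \]
	is still an extension, and it is a module homomorphism. If \( V \leq M \), extend the identity map of \( V \); the kernel is a complement to \( V \).

	Let \( W \) be an atom of exponent \( e \) with \( W[p] \simeq V[p] \). This isomorphism extends to a module homomorphism \( W \to V \) by part~2,
	which is injective by part~1. Its image has exponent \( e \), so it is all of \( V \).
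	Hence the type of \( V \) is determined by \( e \) and the irreducible module \( V[p] \).
	The latter is a composition factor of the group algebra \( \mathbb{F}_p H \), which has dimension \( |H| \). Part~3 follows.
\end{proof}

\begin{lemma}\label{ldec}
	Every module \( A \) is a direct sum of atoms, and such a decomposition can be found in polynomial time.
\end{lemma}
\begin{proof}
	Suppose we have found a direct sum of atoms \( U \) such that \( A = U \oplus M \) for some submodule \( M \), which we do not compute.
	Initially \( U = 0 \). If \( U \neq A \), let \( e \) be the exponent of \( A/U \simeq M \), and search for an atom \( V \leq A \) of exponent \( e \)
	with \( U \cap V = 0 \). The search succeeds, since \( M \) contains such an atom.
	The projection \( V' \) of \( V \) to \( M \) is isomorphic to \( V \), so it is a direct summand of \( M \) by Lemma~\ref{latom}~(2).
	Hence \( U \oplus V = U \oplus V' \) is a direct summand of \( A \), and we continue with it in place of \( U \).
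\end{proof}

Fix a decomposition \( A = W_1 \oplus \dots \oplus W_l \) into atoms. An automorphism of the module \( A \) is \emph{elementary}
if, for some \( j \), it is the identity on every \( W_m \) with \( m \neq j \). It is then determined by a module homomorphism \( W_j \to A \),
so all elementary automorphisms can be listed in polynomial time.

\begin{proposition}\label{pelem}
	If \( A = V_1 \oplus \dots \oplus V_k \) is any decomposition into atoms, then some product of elementary automorphisms
	maps \( \{ V_1, \dots, V_k \} \) onto \( \{ W_1, \dots, W_l \} \). In particular, \( k = l \).
\end{proposition}
\begin{proof}
	Number \( V_1, \dots, V_k \) so that their exponents do not increase. Let \( i \leq k \), and suppose that,
	after applying elementary automorphisms to \( V_1, \dots, V_k \) and renumbering \( W_1, \dots, W_l \), we have \( V_m = W_m \) for all \( m < i \).
	Let \( U \) be the sum of these \( i - 1 \) atoms. The exponent \( e \) of \( V_i \) is also the exponent of \( A/U \), so \( eW_j = 0 \) for all \( j \geq i \).

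	Since \( V_i[p] \not\leq U \), for some \( j \geq i \) the projection \( \pi : A \to W_j \) does not vanish on \( V_i[p] \).
	By Lemma~\ref{latom}~(1) it is injective on \( V_i \). The image \( V_i^\pi \) has exponent \( e \), so it is the whole atom \( W_j \).
	Therefore
	\[ A = V_i \oplus \ker \pi = W_j \oplus \ker \pi, \]
	and the map which agrees with \( \pi \) on \( V_i \) and with the identity on \( \ker \pi = \bigoplus_{m \neq j} W_m \) is an elementary automorphism.
	It fixes \( V_1, \dots, V_{i-1} \) and takes \( V_i \) to \( W_j \), which we renumber as \( W_i \).
	After \( k \) such steps \( W_1 \oplus \dots \oplus W_k = A \), so \( k = l \).
\end{proof}

\section{Monomial isomorphisms}\label{secMon}

Let \( G = A \rtimes H \) and \( G_0 = A_0 \rtimes H_0 \) be A-groups, where \( A \) and \( A_0 \) are \( p \)-groups.
A \( p \)-element of \( H \) generates together with \( A \) a \( p \)-subgroup of \( G \), and this subgroup is abelian.
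So conjugation makes \( A \) an \( H \)-module in the sense of Section~\ref{secElem}, and likewise \( A_0 \) is an \( H_0 \)-module.
Suppose we are given decompositions into atoms
\[ A = V_1 \oplus \dots \oplus V_k, \qquad A_0 = W_1 \oplus \dots \oplus W_k. \]
An isomorphism \( G \to G_0 \) is \emph{monomial} if it maps \( H \) onto \( H_0 \) and \( \{ V_1, \dots, V_k \} \) onto \( \{ W_1, \dots, W_k \} \).

We build these isomorphisms from partial ones. For \( S \subseteq \{ 1, \dots, k \} \) and \( i = |S| \) consider the subgroups
\[ X_i = H V_1 \cdots V_i \leq G, \qquad Y_S = H_0 \prod_{j \in S} W_j \leq G_0. \]
Let \( C_S \) be the set of isomorphisms \( X_i \to Y_S \) which map \( H \) onto \( H_0 \) and \( \{ V_1, \dots, V_i \} \) onto \( \{ W_j \mid j \in S \} \).
For \( j \in S \) let \( C_{S,j} \) consist of those members of \( C_S \) which map \( V_i \) onto \( W_j \).
Both sets are cosets. For \( C_S \) the corresponding group consists of the automorphisms of \( Y_S \) which preserve \( H_0 \) and permute the given atoms,
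and for \( C_{S,j} \) it is the stabilizer of \( W_j \) in this group.

\begin{lemma}\label{lstep}
	For \( j \in S \), the coset \( C_{S,j} \) can be computed from \( C_{S \setminus \{ j \}} \) in polynomial time.
\end{lemma}
\begin{proof}
	Put \( i = |S| \), \( V = V_i \) and \( W = W_j \). Every member of \( C_{S,j} \) restricts to a member of \( C_{S \setminus \{ j \}} \).
	We may assume that \( C_{S \setminus \{ j \}} = \phi P \) is nonempty and that \( V \) and \( W \) have the same exponent \( e \), as otherwise \( C_{S,j} \) is empty.

	For \( \psi \in \phi P \) let \( V_\psi \) be the \( H_0 \)-module with underlying group \( V \) on which \( h^\psi \) acts as \( h \) does, for every \( h \in H \).
	It is an atom of exponent \( e \). We have \( X_i = V \rtimes X_{i-1} \) and \( Y_S = W \rtimes Y_{S \setminus \{ j \}} \),
	and the atoms in each of these groups centralize one another. Hence the extensions of \( \psi \) to a member of \( C_{S,j} \) are exactly the maps
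	\[ xv \mapsto x^\psi v^\nu \qquad (x \in X_{i-1},\ v \in V), \]
	where \( \nu : V_\psi \to W \) is a module isomorphism. For a given \( \psi \) we can list them all.

	The members of \( \phi P \) which have an extension form the set \( D = \{ \psi \in \phi P \mid V_\psi \simeq W \} \).
	The group \( P \) preserves \( H_0 \), so it acts on the isomorphism types of atoms of exponent \( e \) over \( H_0 \) by the rule used to define \( V_\psi \),
	and \( V_{\phi\pi} = (V_\phi)_\pi \) for \( \pi \in P \). Thus \( \phi^{-1} D \) is the set of elements of \( P \) taking the type of \( V_\phi \) to the type of \( W \).
	There are at most \( |H_0| \) types by Lemma~\ref{latom}~(3). We store a type as any module of that type, and compare types by exhaustive search.
	So the orbit algorithm finds a generating set \( T \) of the coset \( D \) in polynomial time.

	We output the set \( T' \) of all extensions of all members of \( T \). If it is empty, then so is \( C_{S,j} \).
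	Otherwise take \( \tau \in T' \), write \( C_{S,j} = \tau R \), and consider the homomorphism which restricts elements of \( R \) to \( Y_{S \setminus \{ j \}} \).
	The subgroup \( \langle \tau^{-1} T' \rangle \) of \( R \) has the same image as \( R \), because \( T \) generates \( D \).
	It contains the kernel, because \( T' \) contains every member of \( C_{S,j} \) which agrees with \( \tau \) on \( X_{i-1} \).
	So this subgroup is \( R \), and \( T' \) generates \( C_{S,j} \).
\end{proof}

\begin{proposition}\label{pmon}
	The coset of monomial isomorphisms from \( G \) to \( G_0 \) can be computed from \( \Iso(H, H_0) \) in polynomial time.
\end{proposition}
\begin{proof}
	We are given \( C_\varnothing = \Iso(H, H_0) \) and want \( C_{\{ 1, \dots, k \}} \).
	For \( S \neq \varnothing \) the coset \( C_S \) is the union of the cosets \( C_{S,j} \), \( j \in S \), so it is generated by the union of their generating sets.
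	Hence Lemma~\ref{lstep} lets us compute all \( C_S \) in order of increasing \( |S| \).
	The lemma is applied at most \( k 2^k \) times, and \( 2^k \leq |A| \).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secMain}

It remains to find a splitting which is respected by all isomorphisms, up to conjugation.

\begin{lemma}[cf.\ {\cite[Lemma~5.2]{skr}}]\label{lsplit}
	There is a polynomial-time algorithm which decomposes a nontrivial solvable A-group as \( G = A \rtimes H \), where \( A \neq 1 \) has prime power order,
	in such a way that the following holds. If \( G_0 = A_0 \rtimes H_0 \) is also an output of the algorithm, then every isomorphism \( G \to G_0 \)
	maps \( A \) onto \( A_0 \) and \( H \) onto a conjugate of \( H_0 \).
\end{lemma}
\begin{proof}
	If \( G \) is abelian, let \( A \) be its Sylow subgroup for the least prime divisor of \( |G| \), and let \( H \) be the product of the other Sylow subgroups.

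	Suppose \( G \) is nonabelian. Its Fitting subgroup \( F \) is abelian, so \( G/F \) is a nontrivial solvable group.
	Let \( q \) be the least prime for which \( N/F = O_q(G/F) \) is nontrivial, and let \( Q \) be a Sylow \( q \)-subgroup of \( N \).
	The normal subgroup \( N = FQ \) is larger than \( F \), so it is nonabelian, while \( F \) and \( Q \) are abelian.
	Hence there is a least prime \( p \) for which \( B = O_p(G) \) is not central in \( N \).
	We have \( p \neq q \), since \( O_q(G) \leq F \cap Q \) is central in \( N \).
	So \( L = Q \prod_{r \neq p} O_r(G) \) is a \( p' \)-group, and \( N = B \rtimes L \). Put
	\[ A = [B, N] = [B, L], \qquad H = N_G(L). \]

	Then \( A \) is a nontrivial normal \( p \)-subgroup of \( G \).
	Since \( H \) contains \( L \) and \( N_G(Q) \), the Frattini argument gives \( G = N \cdot N_G(Q) = BH \).
	From \( [B \cap H, L] \leq B \cap L = 1 \) we get \( B \cap H = C_B(L) \), so \( B = A \times (B \cap H) \) by Fitting's theorem.
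	Therefore \( G = AH \) and \( A \cap H = 1 \).

	All these subgroups are computable in polynomial time. The only choice made was that of \( Q \).
	It does not affect \( A \), and by Sylow's theorem it affects \( L \) and \( H \) only up to conjugation. This gives the claim about isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
	We may assume that \( |G| = |G_0| = n > 1 \). Compute \( G = A \rtimes H \) and \( G_0 = A_0 \rtimes H_0 \) by Lemma~\ref{lsplit}.
	If \( |A| \neq |A_0| \), the groups are not isomorphic. Otherwise \( A \) and \( A_0 \) are \( p \)-groups for the same \( p \),
	and Lemma~\ref{ldec} gives decompositions into atoms \( A = V_1 \oplus \dots \oplus V_k \) and \( A_0 = W_1 \oplus \dots \oplus W_l \).
	Each elementary automorphism \( \nu \) of \( A_0 \) extends to the automorphism \( ha \mapsto ha^\nu \) of \( G_0 \), where \( h \in H_0 \), \( a \in A_0 \).
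	List these extensions and the inner automorphisms of \( G_0 \), and let \( E \) be the group they generate.

	Let \( \psi : G \to G_0 \) be any isomorphism. By Lemma~\ref{lsplit}, its product with a suitable inner automorphism maps \( A \) onto \( A_0 \) and \( H \) onto \( H_0 \).
	This product carries \( V_1, \dots, V_k \) to the summands of a decomposition of \( A_0 \) into atoms.
	By Proposition~\ref{pelem}, we have \( k = l \), and \( \psi\varepsilon \) is monomial for some \( \varepsilon \in E \).

	So if \( k \neq l \), the groups are not isomorphic. If \( k = l \), compute \( \Iso(H, H_0) \) recursively,
	which is possible as \( H \) and \( H_0 \) are solvable A-groups. Then compute the coset \( C \) of monomial isomorphisms by Proposition~\ref{pmon}.
	By the previous paragraph, \( G \not\simeq G_0 \) if \( C \) is empty, while for \( C = \phi P \) we have
	\[ \Iso(G, G_0) = \phi \langle P, E \rangle. \]
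	The algorithm makes at most one recursive call, on groups of order at most \( n/2 \), and all its other work is polynomial in \( n \).
	Hence the total time is polynomial in~\( n \).
\end{proof}

\section{Final remarks}\label{secFinal}

Sections~\ref{secElem} and~\ref{secMon} need no assumption on \( H \) except that its \( p \)-elements centralize the abelian \( p \)-group \( A \).
Solvability enters only in Lemma~\ref{lsplit}, where it provides the prime \( q \).

The assumption on \( p \)-elements is what makes exhaustive search sufficient, because without it an indecomposable module may need many generators.
Accordingly, our argument does not recover two auxiliary results of~\cite{skr} which go beyond what Theorem~\ref{main} requires:
the computation of module isomorphisms for arbitrary actions~\cite[Proposition~4.3]{skr},
and the general reductions between isomorphism and automorphism problems~\cite[Theorem~6.1]{skr}.

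\end{document}
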